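\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Optimal strong approximation: a short proof]{A short proof of optimal strong approximation for quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a non-degenerate integral quadratic form in $d\geq5$ variables. Sardari proved that, subject to the local conditions, the equation $F(x)=N$ has an integral solution in a prescribed class mod $m$, with $x/\sqrt N$ in a prescribed ball of radius $r$, once $N\gg(m/r)^{4+\delta}$. He also showed that the exponent $4$ is optimal, and obtained the exponent $6$ for $d=4$. We give a short proof of these results and of their quantitative form. We count solutions with a Gaussian weight and divide the circle by an explicit partition of unity made of Gaussians. The oscillatory integral that arises has a closed form, and one elementary inequality bounds all the nonzero frequencies at once.
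\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}
We begin with an example. Given $Y\in SL_2(\R)$ and a positive integer $N$, one looks for an integral matrix $X$ of determinant $N$ such that $X/\sqrt N$ is close to $Y$. Tijdeman \cite{Tij} reached the distance $N^{-1/18+\delta}$ and Harman \cite{Har} reached $N^{-1/8+\delta}$. Sardari \cite{S} proved the following.

\begin{cor}\label{matrix}
Let $\Omega\subset SL_2(\R)$ be compact and let $\delta>0$. For all $Y\in\Omega$ and $N\geq1$, some integral matrix $X$ of determinant $N$ satisfies $|X/\sqrt N-Y|\ll_{\Omega,\delta}N^{-1/6+\delta}$.
\end{cor}

This is a special case of his theorem on quadratic forms, and our purpose is to give a short proof of that theorem. Let $d\geq4$ and $F(x)=\frac12x^TAx$, where $A$ is a symmetric integral $d\times d$ matrix with even diagonal and $\Delta:=2|\det A|\neq0$. Fix a non-empty compact subset $\Omega$ of the real quadric $F=1$.

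Let $N,m$ be positive integers and let $\lambda\in\Z^d$. We call $(N,m,\lambda)$ \emph{admissible} if for every prime $p$ there is $x_p\in\Z_p^d$ with $F(x_p)=N$ and $x_p\equiv\lambda\bmod m\Z_p^d$. For $\omega\in\Omega$ and $0<r<1$, put
\[
\cR:=\#\big\{x\in\Z^d:\ F(x)=N,\ \ x\equiv\lambda\bmod m,\ \ |x/\sqrt N-\omega|<r\big\}.
\]
Let $N_*$ be the part of $N$ composed of the primes $p$ for which $F$ is isotropic over $\Q_p$. Every prime has this property if $d\geq5$, and every $p\nmid\Delta$ has it if $d=4$ \cite[Ch.~IV, \S2.2]{Ser}. In particular $N_*=N$ for $d\geq5$. Set
\[
\gamma:=4\quad\text{if }d\geq5,\qquad\gamma:=6\quad\text{if }d=4.
\]

\begin{thm}\label{main}
For every $\delta>0$ there is $C=C(F,\Omega,\delta)$ with the following property. If $(N,m,\lambda)$ is admissible and $N_*\geq C(m/r)^{\gamma+\delta}$, then $\cR\geq1$.
\end{thm}

Corollary~\ref{matrix} is the case $F=x_1x_4-x_2x_3$ and $m=1$, where $N_*=N$ and every $N$ is admissible.

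\begin{rem}\label{odd}
For $d\geq5$ this is the existence statement of \cite[Theorem 1.2]{S}. For $d=4$ that theorem has $N$ in place of $N_*$ and assumes that $N$ is odd. Theorem~\ref{main} contains it whenever $F$ is isotropic at all odd primes, as the sum of four squares is. For other forms the hypothesis in \cite{S} needs correcting, because of the classical obstruction at anisotropic primes. For instance, let $F=x_1^2+x_2^2+3x_3^2+3x_4^2$. Then $9\mid F(x)$ forces $3\mid x$, so $F(x)=9^k$ has exactly four solutions for every $k$.
\end{rem}

We next state the quantitative form. Call an admissible triple \emph{primitive} if every $x_p$ can be chosen nonzero mod $p$. Define
\begin{equation}\label{P}
P(t):=\frac{F(\lambda+mt)-N}{m}=mF(t)+A\lambda\cdot t+P(0).
\end{equation}
Admissibility gives $m\mid F(\lambda)-N$, so $P$ has integer coefficients. Put
\[
\sigma(n):=n^{1-d}\,\#\{t\bmod n:\ n\mid P(t)\},\qquad
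\sigma_p:=\lim_{k\to\infty}\sigma(p^k),\qquad\fS:=\prod_p\sigma_p.
\]
This is the singular series of \cite{S}.

\begin{thm}\label{count}
For every $\delta>0$ there is $C=C(F,\Omega,\delta)$ such that, if $(N,m,\lambda)$ is primitive and $N\geq C(m/r)^{\gamma+\delta}$, then
\[
\cR\asymp\fS\,(r/m)^{d-1}N^{\frac{d-2}{2}}.
\]
Here $\fS\gg1$ if $d\geq5$, and $\fS\gg_\epsilon N^{-\epsilon}$ if $d=4$.
\end{thm}

We also recover the error terms of \cite[Theorem 1.6]{S}; see Remark~\ref{sharp}. The last result shows that $\gamma$ cannot be taken below $4$, for any $F$ and $\Omega$.

\begin{thm}\label{opt}
There are admissible triples with $N_*\gg(m/r)^4$ and $\cR=0$ in each of the following situations.
\begin{enumerate}
\item The point $\omega\in\Omega$ is given, $r$ is a small constant, and $m$ is any large integer.
\item The set $\Omega$ has interior points in the quadric, $m$ is arbitrary, $r$ is any sufficiently small number, and $\omega\in\Omega$ is suitably chosen.
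\end{enumerate}
If $F$ takes an odd value, then $N$ may be taken odd.
\end{thm}

\subsection{Earlier work and techniques}
Sardari's proof uses the delta method of Duke, Friedlander and Iwaniec \cite{DFI}, in the form given by Heath-Brown \cite{HB}. Much of it concerns the oscillatory integrals \cite[\S\S5--6]{S}. He builds a weight supported on a thin cylinder, in coordinates adapted to the quadric. He then sorts the frequencies into three classes and treats them by repeated integration by parts and by stationary phase. Browning, Kumaraswamy and Steiner \cite{BKS} carry this analysis further for the sum of four squares. Related arguments treat quadrics over function fields \cite{SZ} and projective quadrics \cite{HSS}. For caps on the three-sphere, Sarnak \cite{Sar} had obtained the exponent $6$ from the Ramanujan bound. We know of no proof of the general theorem other than that of \cite{S}.

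Three changes remove the analysis just described.
\begin{enumerate}
\item The kernel $h(x,y)$ of the delta method is replaced by an explicit partition of unity (Lemma~\ref{unity}). It follows from one Poisson summation in the plane.
\item The weight is a round Gaussian, so its Fourier transform against a quadratic phase is known exactly. A difference of two Gaussians gives back the sharp cutoff.
\item The frequencies are not classified. We average them along the arc, one coordinate at a time (Lemma~\ref{line}). The resulting bound does not depend on the position of the ball.
\end{enumerate}
Besides Poisson summation, Gauss sums and basic $p$-adic facts, we use only the Weil and Sali\'e bounds to prime moduli.

Several ideas are borrowed. Averaging over the numerators $a$ is due to Kloosterman \cite{Klo}, and Gaussian weights are as old as the use of theta series in the circle method. From \cite{S} we take the size $Q=r\sqrt N/m$ of the moduli, the exponential sums, and the observation that they live on a sparse lattice. Lemma~\ref{line} takes the place of the count of exceptional vectors there. Reading the delta method as a smooth partition of unity is also known; see \cite[Proposition 1.2]{MV} and \cite[\S2]{BGHS}. Our partition is an instance of the theta relation behind the functional equation of the Eisenstein series, and it is close in spirit to Nelson's device for computing Petersson inner products \cite{Nel}. The repulsion behind Theorem~\ref{opt} goes back to Wright \cite{Wri}; see also \cite{Sar} and \cite[\S2]{S}.

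\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$ and $\jb u=(1+u^2)^{1/2}$, and $|\cdot|$ is the Euclidean norm. Implied constants may depend on $F$, $\Omega$ and the exponents $\delta,\epsilon,\kappa,\beta$. We use Hensel's lemma in this form \cite[Ch.~II, \S2.2]{Ser}: if $f\in\Z_p[X]$ and $v_p(f(x))>2v_p(f'(x))$ for some $x\in\Z_p$, then $f$ has a zero congruent to $x$ mod $p$. Since $\Delta A^{-1}$ is integral,
\begin{equation}\label{grad}
v_p(Ax)\leq v_p(\Delta)\quad\text{for }x\in\Z_p^d\setminus p\Z_p^d,
\end{equation}
where the valuation of a vector is the least valuation of its coordinates.

\section{Repulsion near a rational direction}

\begin{proof}[Proof of Theorem~\ref{opt}]
Let $b\in\Z^d$ satisfy $D:=F(b)>0$, and put $\omega_0=b/\sqrt D$. For a prime $k\nmid m\Delta$, take $N=k^2D$ and $\lambda=kb$. The triple is admissible because $F(\lambda)=N$, and $N_*\geq k^2$. Suppose that $F(x)=N$ and $x\equiv\lambda\bmod m$. Then $F(x-kb)=k(2kD-Ab\cdot x)$ is divisible both by $k$ and by $m^2$. So $z=x/\sqrt N$ satisfies
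\begin{equation}\label{gap}
F(z-\omega_0)\in\frac{m^2}{kD}\,\Z.
\end{equation}
Suppose now that $0<|F(z-\omega_0)|<Kr^2$ throughout the ball $|z-\omega|<r$, for a constant $K$, and that $m/r^2$ is large. By Bertrand's postulate we can choose $k$ with
\[
m\Delta<\frac{m^2}{2KDr^2}\leq k\leq\frac{m^2}{KDr^2}.
\]
Then \eqref{gap} gives $\cR=0$, while $N_*\gg(m/r)^4$. It remains to find the ball.

In case (1), choose the sign of $b$ so that $A\omega_0\cdot\omega\leq0$. Then $F(\omega-\omega_0)=2-A\omega_0\cdot\omega\geq2$, and any small fixed $r$ will do.

In case (2), choose $b$ so that $\omega_0$ is interior to $\Omega$. Choose $\tau\in\R^d$ with $A\omega_0\cdot\tau=0$ and $F(\tau)\neq0$. Let $\rho=Lr$ for a large constant $L$, and put $\omega=(1-\rho^2F(\tau))^{1/2}\omega_0+\rho\tau$. For small $r$ this point lies in $\Omega$. On the ball we have $z-\omega_0=\rho\,(\tau+O(L^{-1}+\rho))$, so $|F(z-\omega_0)|\asymp\rho^2$.

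Finally, the directions of the vectors in any class mod $2$ are dense. So if $F$ takes an odd value, we may choose $b$ with $D$ odd, and then $N$ is odd.
\end{proof}

\section{A delta method with Gaussian weights}

\subsection{The partition of unity}
Let $\vartheta(t)=\sum_{k\in\Z}e^{-\pi k^2t}$, and define
\[
W(s):=1+\vartheta(s^2/2)-2\vartheta(2s^2)\qquad(s>0).
\]

\begin{lem}\label{unity}
We have $W(s)\ll e^{-s^2}$, and $W(s)-1\ll s^\kappa$ for every $\kappa\geq0$. For all $Q>0$ and $\alpha\in\R$,
\begin{equation}\label{partition}
\sum_{q\geq1}\sum_{\substack{a\in\Z\\(a,q)=1}}W\Big(\frac qQ\,\big\langle Q^2(\alpha-a/q)\big\rangle\Big)=1-W(Q).
\end{equation}
\end{lem}

\begin{proof}
The bounds are clear for $s\geq1$. For $s\leq1$, the relation $\vartheta(t)=t^{-1/2}\vartheta(1/t)$ gives
\[
W(s)-1=\frac{\sqrt2}{s}\Big(\vartheta\Big(\frac2{s^2}\Big)-\vartheta\Big(\frac1{2s^2}\Big)\Big)\ll s^{-1}e^{-\pi/(2s^2)}.
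\]

The lattice $L=\{(q/Q,\,Q(q\alpha-a)):q,a\in\Z\}$ has covolume $1$, so its dual is $L$ rotated through a right angle. Poisson summation gives $\sum_{z\in L}e^{-\pi|z|^2/2}=2\sum_{z\in L}e^{-2\pi|z|^2}$, that is,
\[
\sum_{z\in L\setminus0}\big(e^{-\pi|z|^2/2}-2e^{-2\pi|z|^2}\big)=1.
\]
The nonzero multiples of a primitive vector $z$ contribute $W(|z|)$ to this sum. Up to sign, the primitive vectors are $(0,Q)$ and those with $q\geq1$ and $(a,q)=1$. The latter have length $(q/Q)\jb{Q^2(\alpha-a/q)}$.
\end{proof}

\subsection{The weighted count}
From now until the proof of Theorem~\ref{main}, the triple $(N,m,\lambda)$ is primitive. In particular \eqref{grad} shows that
\begin{equation}\label{gcd}
\gcd(m,A\lambda)\mid\Delta.
\end{equation}
Put $H=m/r$ and $Q=\sqrt N/H$, and assume that $Q\geq2$. Then $|W(Q)|\leq\frac12$ and $m\leq\sqrt N$. We study
\[
\cN(r):=\sum_{\substack{F(x)=N\\x\equiv\lambda\bmod m}}\exp\Big(-\frac{\pi\,|x/\sqrt N-\omega|^2}{r^2}\Big).
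\]
Write $x=\lambda+mt$ and $t=t_0+Qz$, where $t_0=(\sqrt N\omega-\lambda)/m$. Then $x/\sqrt N=\omega+rz$, and since $F(\omega)=1$,
\begin{equation}\label{phase}
P(t)/m=Q^2\big(F(z)+A\omega\cdot z/r\big).
\end{equation}
As $P$ takes integer values on $\Z^d$,
\[
\cN(r)=\frac1m\int_0^mf(\alpha)\,d\alpha,\qquad f(\alpha):=\sum_{t\in\Z^d}e^{-\pi|t-t_0|^2/Q^2}e\big(\alpha P(t)/m\big).
\]
The function $f$ has period $m$. We insert \eqref{partition}, unfold the integral, and substitute $\alpha=a/q+u/Q^2$. This gives
\[
(1-W(Q))\,\cN(r)=\frac1{mQ^2}\sum_{q\geq1}\sum_{\substack{a\bmod mq\\(a,q)=1}}\int_\R W\Big(\frac{q\jb u}Q\Big)f\Big(\frac aq+\frac u{Q^2}\Big)\,du.
\]
For $c\in\Z^d$, $u\in\R$ and $\xi\in\R^d$, define
\begin{align*}
S_q(c)&:=\sum_{\substack{a\bmod mq\\(a,q)=1}}(mq)^{-d}\sum_{t\bmod mq}e\Big(\frac{aP(t)+c\cdot t}{mq}\Big),\\
I(u,\xi)&:=\int_{\R^d}e^{-\pi|z|^2}e\big(uF(z)-\xi\cdot z\big)\,dz.
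\end{align*}
Apply Poisson summation to $t$ in each class mod $mq$, and use \eqref{phase}. We obtain the exact formula
\begin{multline}\label{formula}
(1-W(Q))\,\cN(r)=\frac{Q^{d-2}}m\sum_{q\geq1}\sum_{c\in\Z^d}S_q(c)\,e\Big(-\frac{c\cdot t_0}{mq}\Big)\\
\times\int_\R W\Big(\frac{q\jb u}Q\Big)\,I\Big(u,\frac{Qc}{mq}-\frac{uA\omega}r\Big)\,du.
\end{multline}
The estimates below show that it converges absolutely.

\section{The exponential sums $S_q(c)$}

Put $M=\Delta mN$ and $\Lambda=\Z A\lambda+m\Z^d$. Let $g$ be the multiplicative function with $g(p)=2\sqrt p$ for primes $p\nmid M$, and $g(p^k)=p^k$ at all other prime powers.

\begin{prop}\label{sums}
We have $S_q(c)=0$ unless $c\in\Lambda$, and $S_q(c)\ll g(q)q^{-d/2}$. Moreover,
\begin{equation}\label{series}
\sum_{q\geq1}g(q)q^{-\beta}\ll N^\epsilon\qquad\text{for fixed }\beta>3/2.
\end{equation}
\end{prop}

\begin{proof}
Consider the sum over $t$ for a fixed $a$. By \eqref{P}, replacing $t$ by $t+qy$ with $y\in\Z^d$ multiplies it by $e((aA\lambda+c)\cdot y/m)$. So it vanishes unless $aA\lambda+c=mc'$ with $c'\in\Z^d$, which gives the first claim. By \eqref{gcd}, at most $\Delta q$ values of $a$ satisfy this condition. For each of them, the normalized sum over $t$ has modulus
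\[
q^{-d}\Big|\sum_{t\bmod q}e\Big(\frac{aF(t)+c'\cdot t}q\Big)\Big|\leq q^{-d/2}\,\#\{y\bmod q:Ay\equiv0\bmod q\}^{1/2}\leq\Delta^{1/2}q^{-d/2},
\]
as one sees by squaring and differencing. Hence
\begin{equation}\label{trivial}
|S_q(c)|\leq\Delta^{3/2}q^{1-d/2}.
\end{equation}

Now suppose that $q=pq'$ with $p\nmid Mq'$. Write $a\equiv a_1mq'+a_2p$ and $c\equiv c_1mq'+c_2p$ mod $mq$. The Chinese remainder theorem gives $S_q(c)=K\,S_{q'}(c_2)$, where
\[
K=p^{-d}\sum_{a_1\in\mathbb F_p^\times}\sum_{t\in\mathbb F_p^d}e\Big(\frac{a_1P(t)+c_1\cdot t}p\Big).
\]
Substitute $x=\lambda+mt$ and $a_1=ma$, so that $a_1P(t)=a(F(x)-N)$. Complete the square in $x$ and evaluate the Gauss sum. For some integer $n$ we get
\[
|K|=p^{-d/2}\Big|\sum_{a\in\mathbb F_p^\times}\Big(\frac ap\Big)^de\Big(-\frac{Na+n\bar a}p\Big)\Big|.
\]
Since $p\nmid 2N$, the last sum has modulus at most $2\sqrt p$. This is Weil's bound for even $d$ and Sali\'e's for odd $d$ \cite[Theorem 11.11, Lemma 12.4]{IK}; when $p\mid n$ the sum is a Ramanujan or Gauss sum. Remove all such primes $p$ from $q$, and apply \eqref{trivial} to what is left. This proves the second claim.

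The Euler factor of \eqref{series} is $1+O(p^{1/2-\beta}+p^{2-2\beta})$ for $p\nmid M$, and both exponents are less than $-1$. For $p\mid M$ the factor is less than $4$. As $M\ll N^{3/2}$, the divisor bound gives \eqref{series}.
\end{proof}

\begin{lem}\label{singser}
We have $\sum_{q\geq1}S_q(0)=\fS\ll N^\epsilon$. Also $\fS\gg1$ if $d\geq5$, and $\fS\gg N^{-\epsilon}$ if $d=4$.
\end{lem}

\begin{proof}
By Proposition~\ref{sums}, the series converges absolutely and is $O(N^\epsilon)$. As $q$ runs over the divisors of $n$, the fractions $a/(mq)$ in $S_q(0)$ run once through $\frac1{mn}\Z/\Z$. By orthogonality,
\begin{equation}\label{divisors}
\sum_{q\mid n}S_q(0)=\sigma(mn).
\end{equation}
The function $\sigma$ is multiplicative. Modulo any divisor $m'$ of $m$, the polynomial $P$ is linear and has a zero, so $\sigma(m')=\gcd(m',A\lambda)\geq1$. Let $m'$ be the part of $m$ prime to $p$. Taking $n=p^k$ in \eqref{divisors} shows that $\sigma_p$ exists and that
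\[
\sigma(m')\,\sigma_p=\sum_{j\geq0}S_{p^j}(0).
\]
Taking $n=\prod_{p\leq X}p^k$, and letting first $k$ and then $X$ tend to infinity, gives $\sum_qS_q(0)=\fS$.

If $p\nmid\Delta$, then $S_1(0)=\sigma(m)=\sigma(m')$ by \eqref{gcd}. Hence $\sigma_p-1\ll\sum_{j\geq1}g(p^j)p^{-jd/2}$. This is $O(p^{-3/2})$, except when $d=4$ and $p\mid M$, in which case it is $O(p^{-1})$. Both lower bounds therefore follow once we bound $\sigma_p$ from below for each fixed $p$.

Write the primitive local solution as $x_p=\lambda+mt_p$. Then $P(t_p)=0$ and $\nabla P(t_p)=Ax_p$. By \eqref{grad}, some partial derivative of $P$ at $t_p$ has valuation $v\leq v_p(\Delta)$. Change the other $d-1$ coordinates of $t_p$ by arbitrary multiples of $p^{2v+1}$. Hensel's lemma then solves $P=0$ in the remaining coordinate. So $\sigma_p\geq p^{-(2v+1)(d-1)}\geq(p\Delta^2)^{1-d}$.
\end{proof}

\section{The integral $I(u,\xi)$}

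\subsection{Evaluation of the integral}
Rotate the coordinates so that $A$ is diagonal, with entries $\mu_j\neq0$. Then $I$ is a product of one-dimensional Gaussian integrals:
\[
I(u,\xi)=\prod_{j=1}^d(1-i\mu_ju)^{-1/2}\exp\Big(-\frac{\pi\xi_j^2}{1-i\mu_ju}\Big).
\]
The $j$th factor has modulus $\jb{\mu_ju}^{-1/2}\exp(-\pi\xi_j^2/\jb{\mu_ju}^2)$. So for some $\eta=\eta(F)>0$,
\begin{equation}\label{gauss}
I(u,\xi)\ll\jb u^{-d/2}\exp\big(-\eta|\xi|^2/\jb u^2\big).
\end{equation}

\begin{lem}\label{singint}
The integral $\fJ(r,\omega):=\int_\R I(ru,-uA\omega)\,du$ is real and continuous on $[0,1]\times\Omega$, and $\fJ(0,\omega)=1/|A\omega|$.
\end{lem}

\begin{proof}
Changing the sign of $u$ conjugates the integrand, so $\fJ$ is real. We have $|A\omega|\asymp1$ on $\Omega$. By \eqref{gauss} and $d\geq4$, the integrand is
\[
\ll\jb{ru}^{-2}\big(1+u^2/\jb{ru}^2\big)^{-1}\leq(1+u^2)^{-1}.
\]
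Continuity follows by dominated convergence. At $r=0$ the integrand is $e^{-\pi u^2|A\omega|^2}$.
\end{proof}

\subsection{Bounding the contribution of the nonzero frequencies}
Fix an exponent $\kappa$ with
\begin{equation}\label{kappa}
0<\kappa\leq1,\qquad\kappa<\frac{d-3}2.
\end{equation}

\begin{prop}\label{nonzero}
The terms with $c\neq0$ contribute $O(N^\epsilon Q^{d-2-\kappa})$ to \eqref{formula}.
\end{prop}

The proof rests on the following inequality, which is uniform in $y$.

\begin{lem}\label{line}
For all $\rho,U>0$ and $y\in\R^d$,
\[
\frac1{2U}\int_{-U}^U\sum_{c\in\Lambda\setminus0}e^{-\pi|c-uy|^2/\rho^2}\,du\leq4d\,\rho\,(1+\rho/m)^{d-1}.
\]
\end{lem}

\begin{proof}
Every $c\neq0$ has a nonzero coordinate. So it suffices to bound the terms with $c_1\neq0$ by $4\rho(1+\rho/m)^{d-1}$. Let $h=\gcd(m,(A\lambda)_1)$. Then $c_1\in h\Z$, and for given $c_1$ the vector $(c_2,\dots,c_d)$ lies in at most $h$ classes mod $m$. The sum of $e^{-\pi x^2/\rho^2}$ over a progression of difference $m$ is at most $1+\rho/m$. So these terms contribute at most
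\[
h\,(1+\rho/m)^{d-1}\sum_{n\in h\Z\setminus0}\frac1{2U}\int_{-U}^Ue^{-\pi(n-uy_1)^2/\rho^2}\,du.
\]
Put $Y=U|y_1|$. There are at most $4Y/h$ terms with $|n|\leq2Y$, and each is at most $\rho/(2Y)$. For the other terms we have $|n-uy_1|\geq|n|/2$, so their sum is at most $\sum_{n\in h\Z\setminus0}e^{-\pi n^2/(4\rho^2)}\leq2\rho/h$. The sum over $n$ is thus at most $4\rho/h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nonzero}]
Fix $q$ and $U\in\{2,4,8,\dots\}$, and consider the range $U/2\leq\jb u<U$. Put
\[
s=\frac{qU}Q,\qquad\rho=\sqrt{\pi/\eta}\;ms,\qquad y=\frac{mq}{rQ}A\omega.
\]
By Lemma~\ref{unity} and \eqref{gauss}, the integrand in \eqref{formula} is
\[
\ll e^{-s^2/4}\,U^{-d/2}\,e^{-\pi|c-uy|^2/\rho^2}.
\]
By Proposition~\ref{sums} and Lemma~\ref{line}, this $q$ and this range contribute
\begin{equation}\label{block}
\ll\frac{Q^{d-2}}m\,g(q)q^{-d/2}\,U^{1-d/2}\cdot ms\,(1+s)^{d-1}e^{-s^2/4}.
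\end{equation}
Since $0<\kappa\leq1$, we have $s(1+s)^{d-1}e^{-s^2/4}\ll s^\kappa$. The total is therefore
\[
\ll Q^{d-2-\kappa}\sum_{q\geq1}g(q)q^{\kappa-d/2}\sum_UU^{1+\kappa-d/2}.
\]
As $d/2-\kappa>3/2$, the sum over $U$ is bounded, and the sum over $q$ is $O(N^\epsilon)$ by \eqref{series}.
\end{proof}

\section{The main theorem}

\begin{prop}\label{asymp}
If $Q\geq2$ and $\kappa$ satisfies \eqref{kappa}, then
\[
\cN(r)=(r/m)^{d-1}N^{\frac{d-2}2}\Big(\fS\,\fJ(r,\omega)+O\big(N^\epsilon HQ^{-\kappa}\big)\Big).
\]
\end{prop}

\begin{proof}
In the terms of \eqref{formula} with $c=0$, replace $W$ by $1$. By Lemma~\ref{unity}, Proposition~\ref{sums} and \eqref{gauss}, the error is
\[
\ll\frac{Q^{d-2-\kappa}}m\sum_{q\geq1}g(q)q^{\kappa-d/2}\int_\R\jb u^{\kappa-d/2}\,du\ll N^\epsilon Q^{d-2-\kappa}.
\]
After the replacement, the integral over $u$ is $r\fJ(r,\omega)$ and the sum over $q$ is $\fS$. Together with Proposition~\ref{nonzero}, this gives
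\[
(1-W(Q))\,\cN(r)=H^{-1}Q^{d-2}\Big(\fS\,\fJ(r,\omega)+O\big(N^\epsilon HQ^{-\kappa}\big)\Big).
\]
The factor $1-W(Q)$ may be dropped, since $W(Q)\ll Q^{-\kappa}$ and $\fS\fJ\ll N^\epsilon$. Finally, $H^{-1}Q^{d-2}=(r/m)^{d-1}N^{(d-2)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
Suppose that $N\geq CH^{\gamma+\delta}$ with $C$ large. Then $N$ and $Q\geq N^{1/4}$ are large. We may take $\kappa=1$ if $d\geq6$, any $\kappa<1$ if $d=5$, and any $\kappa<1/2$ if $d=4$. In each case we can arrange that $2+2/\kappa<\gamma+\delta$. Then, for some $\delta'>0$,
\[
HQ^{-\kappa}=H^{1+\kappa}N^{-\kappa/2}\leq N^{-2\delta'}.
\]
Lemma~\ref{singser} gives the stated bounds for $\fS$, and Proposition~\ref{asymp} becomes
\begin{equation}\label{clean}
\cN(r)=\fS\,(r/m)^{d-1}N^{\frac{d-2}2}\big(\fJ(r,\omega)+O(N^{-\delta'})\big).
\end{equation}
The upper bound for $\cR$ follows from $\cR\leq e^\pi\cN(r)$.

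By Lemma~\ref{singint}, we can fix $0<r_0\leq1/d$ such that $0.9\leq|A\omega|\,\fJ\leq1.1$ on $[0,2r_0]\times\Omega$. Put $r_1=r_0r$. After enlarging $C$, formula \eqref{clean} holds for the radii $r_1$ and $2r_1$. The function $e^{-\pi s^2}-2^{-d}e^{-\pi s^2/4}$ is at most $1$, and it is negative for $s\geq d$. Taking $s=|x/\sqrt N-\omega|/r_1$ and summing over $x$, we get
\begin{align*}
\cR&\geq\cN(r_1)-2^{-d}\cN(2r_1)\\
&=\fS\,(r_1/m)^{d-1}N^{\frac{d-2}2}\Big(\fJ(r_1,\omega)-\tfrac12\fJ(2r_1,\omega)+O(N^{-\delta'})\Big).
\end{align*}
The last bracket is at least $1/(3|A\omega|)$ once $C$ is large. This proves the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We reduce to a primitive triple. For each $p$, choose the local solution $x_p$ with $\ell_p:=v_p(x_p)$ as small as possible. Put $h=\prod_pp^{\ell_p}$, so that $h^2\mid N$. Define
\[
N'=N/h^2,\qquad m'=m/\gcd(m,h),
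\]
and choose $\lambda'\in\Z^d$ with $\lambda'\equiv x_p/h\bmod m'\Z_p^d$ for all $p$. The vectors $x_p/h$ show that $(N',m',\lambda')$ is primitive. Since $m\mid hm'$, a solution $x'$ for this triple gives a solution $x=hx'$ for $(N,m,\lambda)$, with $x/\sqrt N=x'/\sqrt{N'}$.

We claim that $\ell_p\leq v_p(m\Delta)$ if $F$ is isotropic over $\Q_p$. Suppose not, and let $\nu=v_p(m)$. Then $\lambda\equiv0\bmod p^\nu$ and $v_p(N/p^{2\nu})>2v_p(\Delta)$. Take a zero $y\in\Z_p^d\setminus p\Z_p^d$ of $F$. By \eqref{grad} and Hensel's lemma, there is $y'\equiv y\bmod p$ with $F(y')=N/p^{2\nu}$. Then $p^\nu y'$ is a local solution of valuation $\nu<\ell_p$, which contradicts the choice of $x_p$.

By the claim, the part of $h$ composed of isotropic primes divides $\Delta\gcd(m,h)$. The square of the remaining part divides $N/N_*$. Hence
\[
N'\geq\frac{N_*}{\Delta^2\gcd(m,h)^2}\geq\frac C{\Delta^2}\Big(\frac{m'}r\Big)^{\gamma+\delta}.
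\]
For large $C$, Theorem~\ref{count} applies to $(N',m',\lambda')$ and provides a solution.
\end{proof}

\begin{rem}\label{sharp}
For $d\geq6$ the same argument gives a smaller error term, although the theorems above do not need it. Let $1<\kappa<(d-3)/2$, and return to \eqref{block}. If $Hs$ exceeds a small constant, then $ms\ll mH^{\kappa-1}s^\kappa$. Otherwise $\rho\leq1$ and $|uy|\leq\frac12$, and in place of Lemma~\ref{line} we use
\[
\sum_{c\neq0}e^{-\pi|c-uy|^2/\rho^2}\leq\sum_{c\neq0}e^{-\pi|c|^2/(4\rho^2)}\ll\rho^\kappa\ll mH^{\kappa-1}s^\kappa.
\]
So Proposition~\ref{nonzero} holds for this $\kappa$ with an extra factor $H^{\kappa-1}$. No other estimate used $\kappa\leq1$, and the error in Proposition~\ref{asymp} becomes $O(N^\epsilon(H/Q)^\kappa)$. Letting $\kappa$ approach $(d-3)/2$, we obtain the relative errors
\[
N^\epsilon\Big(\frac{H^2}{\sqrt N}\Big)^{\frac{d-3}2}\quad(d\geq5),\qquad N^\epsilon\Big(\frac{H^3}{\sqrt N}\Big)^{\frac12}\quad(d=4).
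\]
Used in place of $N^{-\delta'}$ in the lower bound for $\cR$, they give \cite[Theorem 1.6]{S}.
\end{rem}

\end{document}
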